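\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\so}{{\mathfrak{so}}}
\newcommand{\pt}{{\mathsf{pt}}}
\newcommand{\tV}{{\widetilde V}}
\newcommand{\tv}{{\tilde v}}
\newcommand{\val}[1]{\langle #1\rangle}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{Ex}[thm]{Example}
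\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[$\P$-objects and Lagrangian planes]{$\P$-objects and Lagrangian planes on holomorphic symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the graded homomorphisms from the cohomology ring of a manifold of $K3^{[n]}$-type to that of $\P^n$ which are non-zero in degree $2n$. It follows that the Mukai vector of every $\P^n$-object is, up to sign, in the orbit of $\sqrt{\td}$ under the Looijenga--Lunts--Verbitsky group. We also obtain Song's conjectural formula for the class of an arbitrary Lagrangian plane and, for manifolds of Kummer type, the averaged formula asked for by Oberdieck.
\end{abstract}

\maketitle

\section{Introduction}\label{sec intro}

Throughout, $X$ is a holomorphic symplectic manifold of dimension $2n\geq 4$: it is compact, K\"ahler and simply connected, and its holomorphic $2$-forms are the multiples of a symplectic form. We write $(\,,\,)$ for the Beauville--Bogomolov pairing, put $q(a)=(a,a)$, and use the pairing to view curve classes in $H^2(X,\Q)$. A \emph{Lagrangian plane} is a submanifold $P\subset X$ isomorphic to $\P^n$. Let $\ell$ be the class of a line in $P$. By Voisin's theorem \cite{Voi92}, the plane survives exactly in those small deformations of $X$ on which $\ell$ stays of type $(1,1)$. This suggests that the cohomological invariants of $P$ are governed by $\ell$.

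Hassett and Tschinkel \cite{HT10} predicted that $q(\ell)$ only depends on the deformation type of $X$. It equals $-(n+3)/2$ for $K3^{[n]}$-type by Bakker \cite{Bak17}, and $-(n+1)/2$ for Kummer type by Nanni \cite{Nan23}. Less is known about the class $[P]$. For $K3^{[n]}$-type it was computed for $n=2,3,4$ in \cite{HT09,HHT12,BJ14}, and Song \cite[Conjecture 2.2.10]{Son22} conjectured that for all $n$
\begin{equation}\label{eq song}
[P]=\bigl[\exp(\ell)\sqrt{\td_X}\bigr]_n,
\end{equation}
where $[\ ]_n$ is the component in $H^{2n}(X)$. He proved this after projection to the subring generated by $H^2(X)$. Oberdieck \cite{Obe22} proved \eqref{eq song} when $\ell$ is primitive in $H_2(X,\Z)$, by deforming to a single example. There are planes with imprimitive line class \cite[Remark 28]{Bak17}, and for these the conjecture remained open. For Kummer type, $[P]$ is not determined by $\ell$, see \cite{HT13}, and Oberdieck asked whether a formula like \eqref{eq song} holds on average \cite[\S 4.2]{Obe22}.

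These are instances of a wider problem. If $X$ is projective, then $\sO_P$ and $\sO_X$ are \emph{$\P^n$-objects} in the sense of Huybrechts and Thomas \cite{HuT06}, that is, objects $E\in D^b(X)$ with $\Ext^*(E,E)\cong H^*(\P^n,\C)$ as graded algebras. They play the role which spherical objects have on a $K3$ surface, and one would like to know their Mukai vectors $v(E)=\ch(E)\sqrt{\td_X}$. The theory of atomic objects of Beckmann \cite{Bec23,Bec25} and Markman \cite{Mar24} describes, under a non-degeneracy assumption on $E$, the projection of $v(E)$ to the subring generated by $H^2(X)$. It restricts the other components but does not determine them.

Our main result concerns only the cohomology ring. If $X$ is of Kummer type, let $\Gamma\cong(\Z/(n+1))^4$ be the group of automorphisms acting trivially on $H^2$ and $H^3$. It is a deformation invariant, and on a generalized Kummer variety it consists of the translations \cite{BNS11,HT13}. For $K3^{[n]}$-type let $\Gamma$ be trivial. Write $\sqrt{\td_X}=\sum_k\tau_k$ with $\tau_k\in H^{4k}(X)$, and set
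\[
(c_X,r_X)=\Bigl(1,\frac{n+3}4\Bigr)\ \text{ for $K3^{[n]}$-type},\qquad
(c_X,r_X)=\Bigl(n+1,\frac{n+1}4\Bigr)\ \text{ for Kummer type}.
\]

\begin{thm}\label{thm main}
Let $X$ be of $K3^{[n]}$-type or of Kummer type, let $R=H^*(X,\C)^\Gamma$, and let $h$ be a variable of degree $2$.
\begin{enumerate}
\item[(i)] For each non-zero $\ell\in H^2(X,\C)$ there is exactly one homomorphism of graded algebras $\rho:R\to\C[h]/(h^{n+1})$ with $\rho(a)=(a,\ell)h$ for all $a\in H^2(X,\C)$. In degree $2n$ it is given by integration against
\begin{equation}\label{eq class}
\frac1{c_X}\Bigl[\exp(\ell)\sum_k t^k\tau_k\Bigr]_n,\qquad t=-\frac{q(\ell)}{2r_X}.
\end{equation}
\item[(ii)] If $X$ is of $K3^{[n]}$-type, a homomorphism of graded algebras $R\to\C[h]/(h^{n+1})$ which vanishes in degree $2$ also vanishes in degree $2n$.
\end{enumerate}
\end{thm}

The ring $R$ needs more and more generators as $n$ grows, so the uniqueness is not formal. As we work over $\C$, the divisibility of $\ell$ plays no role. Applied to the restriction to a plane, the theorem proves Song's conjecture and answers Oberdieck's question for Kummer type.

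\begin{corollary}\label{cor planes}
Let $P\subset X$ be a Lagrangian plane with line class $\ell$.
\begin{enumerate}
\item[(i)] If $X$ is of $K3^{[n]}$-type, then \eqref{eq song} holds.
\item[(ii)] If $X$ is of Kummer type and $P_1,\dots,P_N$ are the Lagrangian planes in $X$ with line class $\ell$, then
\[
\frac1N\sum_{i=1}^N[P_i]=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}[\gamma P]=\frac1{n+1}\bigl[\exp(\ell)\sqrt{\td_X}\bigr]_n.
\]
\end{enumerate}
\end{corollary}

Applied to the action of Hochschild cohomology on an object, it gives the higher-dimensional form of the equation $v(E)^2=-2$ for spherical objects. Let $G$ be the complex spin group of the Looijenga--Lunts--Verbitsky algebra, see Section \ref{sec formal}.

\begin{corollary}\label{cor objects}
Let $X$ be projective of $K3^{[n]}$-type and let $E\in D^b(X)$ be any $\P^n$-object. Then the obstruction map $\HH^2(X)\to\Ext^2(E,E)$ is non-zero, and
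\[
v(E)=\pm\, g\cdot\sqrt{\td_X}\qquad\text{for some }g\in G.
\]
If $E$ has rank $r\neq0$, then there is $t\in\Q$ with $t^nr^2=1$ such that
\begin{equation}\label{eq rank}
v(E)=r\exp\bigl(c_1(E)/r\bigr)\sum_k t^k\tau_k.
\end{equation}
In particular $r^2$ is an $n$-th power, and the discriminant of $E$ is $\frac{r^2(1-t)}{12}c_2(X)$.
\end{corollary}

No stability or non-degeneracy assumption is made on $E$, and it need not be a sheaf.

Here is an outline of the proof. The class dual to $\rho$ is annihilated by $\ell^\perp$, which is the cohomological side of Voisin's theorem. It follows that $\rho$ is compatible with the operator $\Lambda$ dual to a symplectic form in $\ell^\perp$ (Lemma \ref{lemma key}). Existence and formula \eqref{eq class} come from the $\P^n$-object $\sO_X$ and hold for every deformation type (Section \ref{sec standard}). For uniqueness we pass to a Hilbert scheme. There $\Lambda$ and a class of type $(3,1)$ define a derivation whose image is killed by $\rho$, and this derivation produces all generators of the ring from those of degree at most $4$ (Section \ref{sec rigidity}).

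\section{Formal planes}\label{sec formal}

Cohomology has complex coefficients. Put $V=H^2(X)$ and $\tV=\C\alpha\oplus V\oplus\C\beta$, where $\alpha,\beta$ are isotropic and orthogonal to $V$, and $(\alpha,\beta)=-1$. For $a,b,c\in V$ define $e_a,f_a,H,\xi_{a,b}\in\so(\tV)$ by
\begin{gather*}
e_a:\ \alpha\mapsto a,\ c\mapsto(a,c)\beta,\ \beta\mapsto0;\qquad
f_a:\ \beta\mapsto a,\ c\mapsto(a,c)\alpha,\ \alpha\mapsto0;\\
H:\ \alpha\mapsto-\alpha,\ c\mapsto0,\ \beta\mapsto\beta;\qquad
\xi_{a,b}:\ c\mapsto(b,c)a-(a,c)b,\ \ \alpha,\beta\mapsto0.
\end{gather*}
Then $[e_a,f_b]=(a,b)H+\xi_{a,b}$. By \cite{LL97,Ver96} (see also \cite{GKLR22}), $\so(\tV)$, and hence $G=\Spin(\tV)$, acts on $H^*(X)$ with the following properties.
\begin{itemize}
\item $e_a$ is the cup product with $a$, and $H$ acts on $H^k(X)$ by $k/2-n$.
\item $\so(V)$ acts by derivations and kills the Chern classes. If $\sigma\in H^{2,0}(X)$ and $(\sigma,\bar\sigma)=1$, then $\xi_{\sigma,\bar\sigma}$ acts on $H^{p,q}(X)$ by $(p-q)/2$.
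\item $G$ preserves the Mukai pairing $\int x^\vee y$ on even cohomology, where $x^\vee=(-1)^kx$ for $x\in H^{2k}(X)$.
\end{itemize}

On any compact K\"ahler manifold of dimension $2d$ with a holomorphic symplectic form $\sigma$, there is a unique operator $\Lambda$ of bidegree $(-2,0)$ on cohomology such that $[e_\sigma,\Lambda]=p-d$ on $H^{p,q}$. It is induced by contraction with the bivector inverse to $\sigma$. The resulting action of $\mathfrak{sl}_2$ shows that $H^{d+k,q}=\sigma^kH^{d-k,q}$ for $k\geq0$. Contraction with a bivector is an operator of order two on the algebra of forms. Hence, for a class $y$ of even degree,
\begin{equation}\label{eq bracket}
x\mapsto \Lambda(yx)-y\,\Lambda x-(\Lambda y)\,x
\end{equation}
is a derivation. On $X$ we have $\Lambda=f_{\bar\sigma}/(\sigma,\bar\sigma)$.

In the rest of this section $R$ is either $H^*(X)$, with $X$ arbitrary, or $H^*(X)^\Gamma$. In both cases $R$ is stable under $G$ and satisfies Poincar\'e duality.

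\begin{definition}
A \emph{formal plane} of $R$ is a homomorphism of graded algebras $\rho:R\to\C[h]/(h^{n+1})$ which is non-zero in degree $2n$. For $x\in R^{2k}$ with $k\leq n$ we write $\rho(x)=\val{x}h^k$, and we put $\val x=0$ in all other degrees. The \emph{line class} $\ell\in V$ and the \emph{class} $u\in R^{2n}$ of $\rho$ are defined by
\[
\val a=(a,\ell)\quad(a\in V),\qquad \val x=\int_Xxu\quad(x\in R^{2n}).
\]
\end{definition}

The kernel of $\rho$ annihilates $u$, and $\{a\in V\mid au=0\}=\ell^\perp$. Rescaling $h$ replaces $(\ell,u)$ by $(s\ell,s^nu)$ with $s\in\C^*$. The group $\Spin(V)$ acts on $R$ by ring automorphisms, hence on the set of formal planes, and $g\in\Spin(V)$ replaces $(\ell,u)$ by $(g\ell,gu)$.

\begin{lemma}\label{lemma invariance}
If $\ell=0$, then $u$ is fixed by $G$. If $q(\ell)\neq0$, then $u$ is fixed by the stabilizer of $\ell$ in $G$.
\end{lemma}
\begin{proof}
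Let $a\in\ell^\perp$ with $q(a)\neq0$. Then $e_a,H,f_a$ span a copy of $\mathfrak{sl}_2$, and $e_au=Hu=0$. Hence $f_au=0$. These operators generate $\so(\C\alpha\oplus\ell^\perp\oplus\C\beta)$, and the stabilizer is connected.
\end{proof}

\begin{lemma}\label{lemma key}
Suppose that $0\neq\ell\in H^{1,1}(X)$. Choose $\omega\in H^{1,1}(X)$ with $(\omega,\ell)=1$ and put $\xi=[e_\omega,\Lambda]$, a derivation of bidegree $(-1,1)$. Then
\begin{enumerate}
\item[(i)] $\rho(R^{p,q})=0$ for $p\neq q$;
\item[(ii)] $\val{\Lambda x}=(n-k)\val{\xi x}$ for all $x\in R^{k+2,k}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The classes $\sigma,\bar\sigma$ lie in $\ker\rho$. For (i) let $x\in R^{p,q}$, where we may assume $p+q=2k\leq2n$. Then $x\omega^{n-k}$ has degree $2n$ and type different from $(n,n)$, so it is divisible by $\sigma$ or by $\bar\sigma$. Thus $\val x=\val{x\omega^{n-k}}=0$.

For (ii) we may assume $j=n-k\geq0$. The class $\omega^jx\in R^{n+2,n}$ is divisible by $\sigma^2$, so $\Lambda(\omega^jx)$ is divisible by $\sigma$. Since $\xi\omega\in\C\bar\sigma$, we also have
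\[
\Lambda(\omega^jx)=\omega^j\Lambda x-\sum_{i=0}^{j-1}\omega^i\,\xi(\omega^{j-1-i}x)\equiv\omega^j\Lambda x-j\,\omega^{j-1}\xi x\pmod{\bar\sigma}.
\]
Now apply $\rho$.
\end{proof}

\section{Description of the standard formal planes}\label{sec standard}

In this section $X$ has arbitrary deformation type. The positive constants $c_X$ and $r_X$ are defined by the Fujiki relations
\[
\int_Xa^{2n}=c_X\frac{(2n)!}{2^nn!}\,q(a)^n,\qquad r_X\int_Xa^{2n}=(2n-1)\,q(a)\int_X\tau_1a^{2n-2}\qquad(a\in V).
\]
For the two series they have the values given in the introduction, see \cite{Bec23}. As $\tau_1=c_2(X)/24$ is $\so(V)$-invariant, $a\mapsto f_a\tau_1$ is a scalar endomorphism of $V$. The operator $f_a$ is self-adjoint for the Poincar\'e pairing and $f_a(a^{2n-1})=(2n-1)q(a)a^{2n-2}$. Therefore
\begin{equation}\label{eq r}
f_a\tau_1=r_X\,a.
\end{equation}

Normalize $\sigma$ by $(\sigma,\bar\sigma)=1$ and let $w=\exp(e_\sigma)\exp(-\Lambda)\exp(e_\sigma)\in G$. This element maps $H^{p,q}(X)$ to $H^{2n-p,q}(X)$, and in $\tV$ we have $w\sigma=-\alpha$ and $w\bar\sigma=\beta$. The next statement uses the comparison of Hochschild cohomology with $H^*(X)$ as in \cite{Tae23,Mar24,Bec25}; compare also \cite{Hua21}.

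\begin{prop}\label{prop objects}
Let $X$ be projective and let $E$ be a $\P^n$-object. Then $w^{-1}v(E)$ is the class of a formal plane of $H^*(X)$. Its line class is non-zero if and only if the map $\HH^2(X)\to\Ext^2(E,E)$ is non-zero.
\end{prop}
\begin{proof}
Evaluation on $E$ is a homomorphism of graded algebras $\HH^*(X)\to\Ext^*(E,E)$, $\gamma\mapsto\gamma_E$. Let $\mathcal S$ be the kernel of the Serre functor. The Hochschild Chern character $\ch(E):\mathcal S^{-1}\to\sO_\Delta$ is characterized by $\Tr(\mu\circ\ch(E))=\Tr(\mu_E)$ for all $\mu:\sO_\Delta\to\mathcal S$, see \cite{Cal05}. If $\gamma\in\HH^k(X)$ satisfies $\gamma_E=0$, then
\[
\Tr(\mu\circ\gamma\circ\ch(E))=\Tr(\mu_E\circ\gamma_E)=0\quad\text{for all }\mu:\sO_\Delta[k]\to\mathcal S.
\]
By Serre duality on $X\times X$, the class $\gamma$ then annihilates $\ch(E)\in\HH_*(X)$.

The Hochschild--Kostant--Rosenberg isomorphisms twisted by $\sqrt{\td_X}$ identify the ring $\HH^*(X)$ with $\bigoplus H^q(X,\bigwedge^pT_X)$ \cite{CV10}. They identify the module $\HH_*(X)$ with $\bigoplus H^q(X,\Omega_X^p)$, with the action by contraction \cite{CRV12}, and they send $\ch(E)$ to $v(E)$ \cite{Cal05}.

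The formula defining $w$ also defines an automorphism of the bundle $\bigoplus\Omega_X^p$. It conjugates the wedge product $e_\theta$ with a $1$-form $\theta$ into $-[\Lambda,e_\theta]$, which is the contraction with a vector field $\theta^\sharp$. The map $\theta\mapsto\theta^\sharp$ is an isomorphism $\Omega_X\cong T_X$. We thus get an isomorphism of graded algebras $H^*(X)\cong\HH^*(X)$ under which $x$ acts on $\HH_*(X)$ by $y\mapsto w(x\cdot w^{-1}y)$.

Let $\rho:H^*(X)\to\Ext^*(E,E)\cong\C[h]/(h^{n+1})$ be the resulting homomorphism. Its kernel annihilates $u=w^{-1}v(E)$. This class lies in $H^{2n}(X)$ because $v(E)\in\bigoplus H^{p,p}(X)$, and it is non-zero because $\chi(E,E)=n+1$. So $x\mapsto\int xu$ is a non-zero linear form on $H^{2n}(X)$ vanishing on $\ker\rho$. After rescaling $h$ it is the form $x\mapsto\val x$.
\end{proof}

For $\tv=x\alpha+\lambda+y\beta\in\tV$ with $\lambda\in V$ and $x\neq0$ we set
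\begin{equation}\label{eq Phi}
\Phi(\tv)=\frac{x^n}{c_X}\exp(\lambda/x)\sum_k\Bigl(-\frac{q(\tv)}{2r_Xx^2}\Bigr)^k\tau_k\ \in H^*(X).
\end{equation}

\begin{prop}\label{prop existence}
The map $\Phi$ extends to a $G$-equivariant polynomial map $\tV\to H^*(X)$, homogeneous of degree $n$. For $0\neq\ell\in V$ the class $\Phi(\ell)$ equals \eqref{eq class}, and it is the class of a formal plane $\rho_\ell$ of $H^*(X)$ with line class $\ell$.
\end{prop}
\begin{proof}
The statement is invariant under deformation, so we may assume $X$ projective. By Proposition \ref{prop objects} for $E=\sO_X$, the class $u_0=w^{-1}\sqrt{\td_X}$ belongs to a formal plane $\rho_0$. Its line class $\ell_0$ is non-zero by Lemma \ref{lemma invariance}, since $\sqrt{\td_X}$ is not fixed by $G$.

We determine the hyperplane $\ell_0^\perp=\{a\in V\mid au_0=0\}$. For $a\in H^{1,1}(X)$ the operator $we_aw^{-1}=\xi_{a,\bar\sigma}$ kills $\sqrt{\td_X}$. Hence $\ell_0^\perp=H^{1,1}(X)\oplus\C b$ with $b=b_1\sigma+b_2\bar\sigma$. Now $we_bw^{-1}=-b_1\Lambda+b_2e_{\bar\sigma}$ kills $\sqrt{\td_X}$, and in degree $2$ this gives $b_2=r_Xb_1$ by \eqref{eq r}. After rescaling $h$ we therefore have
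\[
\ell_0=r_X\bar\sigma-\sigma,\qquad w\ell_0=\alpha+r_X\beta.
\]
By Lemma \ref{lemma invariance}, the stabilizer of $\alpha+r_X\beta$ fixes $\sqrt{\td_X}$. (This is the known fact that $\sO_X$ is atomic \cite{Bec25,Mar24}.)

The group $G$ is transitive on the quadric $\{q=-2r_X\}\subset\tV$. So there is an equivariant map from this quadric to $H^*(X)$ sending $\alpha+r_X\beta$ to $\sqrt{\td_X}/c_X$. A point of the quadric with $x\neq0$ equals $\exp(e_{\lambda/x})\,x^{-H}(\alpha+r_X\beta)$, so the map agrees with \eqref{eq Phi} there. By homogeneity the rational map $\Phi$ is equivariant. It is then regular on all translates of $\{x\neq0\}$. These cover $\tV\setminus\{0\}$, so $\Phi$ is polynomial. Letting $x$ tend to $0$ in $\Phi(x\alpha+\ell)$ gives \eqref{eq class}.

The class of the rescaled $\rho_0$ is a multiple of $\Phi(\ell_0)$. Let $a\in V$ be isotropic. For $k>0$ the integral $\int\tau_k(sa+\ell)^{2n-2k}$ is a multiple of $q(sa+\ell)^{n-k}$ and has degree less than $n$ in $s$. Hence
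\[
\int_Xa^n\Phi(\ell)=\frac1{c_X\,n!}\int_Xa^n\ell^n=(a,\ell)^n.
\]
So the multiple is $1$. Rescaling and the action of $\Spin(V)$ now give $\rho_\ell$ whenever $q(\ell)\neq0$. For any $a\in V$ with $(a,\ell)\neq0$ it is given by
\begin{equation}\label{eq rho}
\rho_\ell(x)=(a,\ell)^{k-n}\Bigl(\int_Xx\,a^{n-k}\,\Phi(\ell)\Bigr)h^k,\qquad x\in H^{2k}(X),\ k\leq n.
\end{equation}
By continuity this formula defines a formal plane with the required properties for isotropic $\ell\neq0$ as well.
\end{proof}

\section{Rigidity}\label{sec rigidity}

Theorem \ref{thm main} is invariant under deformation. We fix a projective surface $S$ with symplectic form $\sigma$, put $M=S^{[m]}$, and consider two cases.
\begin{itemize}
\item $S$ is a $K3$ surface, $m=n$, and $\iota:X\to M$ is the identity.
\item $S$ is an abelian surface, $m=n+1$, and $\iota:X\to M$ is the inclusion of the generalized Kummer variety.
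\end{itemize}
We write $\chi=\chi(\sO_S)$, which is $2$ in the first case and $0$ in the second, and $\pt\in H^4(S)$ for the class of a point.

\subsection{Preparations}\label{sec prep}

We use the description of $H^*(M)$ by Lehn and Sorger \cite[Theorem 3.2]{LS03}. A \emph{labelled permutation} is an element $g\in\mathfrak S_m$ together with a class in $H^*(S)$ for each of its orbits. Let $|g|$ be $m$ minus the number of orbits. Then $H^*(M)$ is the ring of $\mathfrak S_m$-invariants in
\[
\bigoplus_{g\in\mathfrak S_m}H^*(S)^{\otimes\{\text{orbits of }g\}}\cdot g.
\]
Symmetrized labelled permutations correspond to multiples of Nakajima's basis elements. In particular, their Hodge type is that of the labels plus $(|g|,|g|)$.

The product of two labelled permutations $g,g'$ lies in the summand of $gg'$. It is computed separately on each orbit of the group $\langle g,g'\rangle$, and there it only depends on the product of the labels involved. We need it explicitly in two cases. If $g$ is the identity, its labels multiply those of the orbits of $g'$ containing them. If $g$ is a transposition, it either joins two orbits of $g'$ or splits one. Let $c$ be the product of the labels involved. A joined orbit gets the label $c$, and the two parts of a split orbit get the label $-\Delta_*c$, where $\Delta_*:H^*(S)\to H^*(S)^{\otimes2}$ is the Gysin map of the diagonal.

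For $k_1,\dots,k_s\geq1$ and $a\in H^*(S)^{\otimes s}$ let $O_{k_1,\dots,k_s}(a)\in H^*(M)$ be the sum over all $s$-tuples of disjoint cycles of lengths $k_1,\dots,k_s$, labelled by $a$, with the remaining points labelled by $1$. A cycle of length one is a point. Thus $O_1(1)=m$, the map $\iota^*O_1$ is the usual embedding of $H^2(S)$ in $V$, and $O_2(1)$ is a multiple of the exceptional divisor. We have
\begin{equation}\label{eq O1}
O_{k,1}(b\otimes c)=O_k(b)\,O_1(c)-k\,O_k(bc).
\end{equation}

We give $M$ the symplectic form $O_1(\sigma)$ and $X$ its restriction. Multiplication by $O_1(a)$ is the sum over the orbits $o$ of $|o|$ times the multiplication of the label of $o$ by $a$. By the uniqueness of $\Lambda$, we get, as in \cite{Obe21},
\begin{equation}\label{eq Lambda}
\Lambda_M=\sum_o\frac1{|o|}\,\Lambda_S^{(o)},
\end{equation}
where $\Lambda_S^{(o)}$ applies $\Lambda_S$ to the label of $o$. Note that $\Lambda_S\sigma=1$ and $\sigma\Lambda_S\pt=\pt$. For $\omega\in H^{1,1}(S)$ put $\xi_M=[e_{O_1(\omega)},\Lambda_M]$. Then
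\begin{equation}\label{eq Osigma}
\Lambda_MO_k(\sigma)=\tfrac1kO_k(1),\qquad\xi_MO_k(\sigma)=O_k(\omega).
\end{equation}
The derivation \eqref{eq bracket} attached to $O_j(\sigma)$ is
\[
D_j\gamma=\Lambda_M\bigl(O_j(\sigma)\gamma\bigr)-O_j(\sigma)\Lambda_M\gamma-\tfrac1jO_j(1)\gamma .
\]
These derivations are close relatives of the Virasoro operators on tautological classes studied by Moreira \cite{Mor22}, although we use none of his results. We abbreviate
\[
D=D_2,\qquad x_k=O_k(\pt),\qquad z=x_1\in H^4(M),\qquad y=x_2\in H^6(M),
\]
and let $F_j\subset H^*(M)$ be the space of classes involving only permutations with $|g|\leq j$.

\begin{lemma}\label{lemma formulas}
The following hold in $H^*(M)$.
\begin{enumerate}
\item[(a)] If $a\in H^{p,p}(S)$ and $(k,p)\neq(1,0)$, then $DO_k(a)\equiv cO_{k+1}(a)$ modulo $F_{k-2}$ for some $c\neq0$.
\item[(b)] $D_jx_k=D_kx_j$ and $D_jz=-(j+1)x_j$. Moreover
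\[
Dy=-3x_3+\tfrac12z^2,\qquad Dx_3=-\tfrac{10}3x_4+\tfrac53yz.
\]
\item[(c)] $-2DO_2(1)=O_3(1)+(m+4\chi)z+\kappa$ with $\kappa\in H^2(M)H^2(M)+H^1(M)H^3(M)$.
\item[(d)] For $\omega\in H^{1,1}(S)$ we have $-2DO_2(\omega)\equiv3O_3(\omega)-O_1(\omega)z$ modulo $H^3(M)H^3(M)$.
\item[(e)] If $S$ is a $K3$ surface, then $DO_3(1)\equiv-O_4(1)-(m+36)y$ modulo $H^2(M)H^4(M)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $O_j(b)O_k(a)=O_{j,k}(b\otimes a)+C_{j,k}(ba)$, where the last term collects the pairs of cycles which meet. It only depends on $ba$, and $C_{j,k}=C_{k,j}$ by commutativity. By \eqref{eq Lambda} the disjoint pairs cancel in $D_jO_k(a)$, so
\begin{equation}\label{eq DO}
D_jO_k(a)=\Lambda_MC_{j,k}(\sigma a)-\tfrac1kC_{j,k}(\sigma\Lambda_Sa)-\tfrac1jC_{j,k}(a).
\end{equation}
We have $C_{j,1}=jO_j$. A $(k+1)$-cycle is obtained in $k+1$ ways by joining a point to a $k$-cycle. A pair of disjoint cycles of lengths $i,j$ is obtained in $ij$ ways by splitting an $(i+j)$-cycle. Hence
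\begin{equation}\label{eq C}
C_{2,k}(c)=(k+1)O_{k+1}(c)-\tfrac12\sum_{i+j=k}ij\,O_{i,j}(\Delta_*c).
\end{equation}

By \eqref{eq DO} and \eqref{eq C}, the constant in (a) is $(1-k)/2$ for $p=0$, it is $-(k+1)/2$ for $p=1$, and it is $-(k+1)(\frac1k+\frac12)$ for $p=2$. For $a=\pt$, formula \eqref{eq DO} reads $D_jx_k=-(\frac1j+\frac1k)C_{j,k}(\pt)$. Together with $\Delta_*\pt=\pt\otimes\pt$ this gives (b). Next, $-2DO_2(\omega)=C_{2,2}(\omega)$, and $\Delta_*\omega\equiv\omega\otimes\pt+\pt\otimes\omega$ modulo $H^3(S)^{\otimes2}$. This gives (d).

Write $\Delta_*1=\pi_0+\pi_1+\pi_2$ with $\pi_p\in H^{p,*}(S)\otimes H^{2-p,*}(S)$. The term $1\otimes\pt$ occurs in $\pi_0$ and the term $\pt\otimes1$ in $\pi_2$. The cup product sends $\pi_p$ to $(-1)^p\chi(\Omega_S^p)\pt$, that is, to $\chi\pt$, $10\chi\pt$, $\chi\pt$ for $p=0,1,2$. From $\Delta_*\sigma=(\sigma\otimes1)\pi_0=(1\otimes\sigma)\pi_2$ we get
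\[
(\Lambda_S\otimes1)\Delta_*\sigma=\pi_0,\qquad(1\otimes\Lambda_S)\Delta_*\sigma=\pi_2.
\]
So \eqref{eq DO} and \eqref{eq C} yield
\begin{align*}
DO_2(1)&=-\tfrac12O_3(1)-\tfrac14O_{1,1}(\pi_0-\pi_1+\pi_2),\\
DO_3(1)&=-O_4(1)-O_{2,1}(\pi_2-\pi_1).
\end{align*}
Now (c) and (e) follow from \eqref{eq O1}.
\end{proof}

\begin{lemma}\label{lemma generation}
Let $B\subset H^*(M)$ be a subalgebra which is stable under $D$ and contains $H^2(M)$, the class $z$, and all $H^{p,q}(M)$ with $p\neq q$. Then $B=H^*(M)$.
\end{lemma}
\begin{proof}
We first recall why $F_{k-1}$ lies in the subalgebra generated by the $O_i(a)$ with $i\leq k$, compare \cite{LQW01}. The space $F_{k-1}$ is spanned by the classes $O_{k_1,\dots,k_s}(a_1\otimes\dots\otimes a_s)$ with $\sum(k_i-1)\leq k-1$. Such a class differs from $\prod O_{k_i}(a_i)$ by the contribution of the tuples of cycles which are not disjoint. This contribution lies in $F_{k-1}$. Each of its terms is the identity, labelled by $1$, outside a set of fewer than $\sum k_i$ points. We conclude by induction on $\sum k_i$.

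It therefore suffices to show that $O_k(a)\in B$ for all $k$ and all $a\in H^{p,p}(S)$. For $k=1$, and for $O_2(1)$, this is assumed. The other cases follow by induction on $k$ from Lemma \ref{lemma formulas}(a) and the first paragraph.
\end{proof}

It remains to compare $M$ with $X$. Put $\epsilon=0$ if $S$ is a $K3$ surface and $\epsilon=1/m$ if $S$ is abelian. For $\omega\in H^{1,1}(S)$ let $\xi=[e_{\iota^*O_1(\omega)},\Lambda]$, an operator on $R=H^*(X)^\Gamma$.

\begin{lemma}\label{lemma kummer}
The map $\iota^*:H^*(M)\to R$ is surjective, and
\begin{equation}\label{eq restricted}
\Lambda\,\iota^*O_k(\sigma)=\bigl(\tfrac1k-\epsilon\bigr)\iota^*O_k(1),\qquad\xi\,\iota^*O_k(\sigma)=\iota^*O_k(\omega).
\end{equation}
If $\gamma\in H^*(M)$ is divisible by $O_2(\sigma)$, then $\iota^*\Lambda_M\gamma-\Lambda\iota^*\gamma$ lies in the ideal of $R$ generated by the classes $\iota^*O_2(a)$ with $a\in H^{*,0}(S)$.
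\end{lemma}
\begin{proof}
For a $K3$ surface this is \eqref{eq Osigma}, so let $S$ be abelian. Translation defines an \'etale Galois cover $\mu:S\times X\to M$ with group $\Gamma$, and $\mu^*$ identifies $H^*(M)$ with $H^*(S)\otimes R$. This gives the surjectivity.

Up to a constant, $O_k$ is induced by the correspondence formed by the pairs $(Z,s)\in M\times S$ such that $Z$ has length at least $k$ at $s$. This correspondence is invariant under simultaneous translation. So if $\sum a'\otimes a''$ is the pullback of $a$ under the addition of $S$, then
\begin{equation}\label{eq coproduct}
\mu^*O_k(a)=\sum a'\otimes\iota^*O_k(a'').
\end{equation}
As $H^1(X)=0$, we get $\mu^*O_1(a)=ma\otimes1+1\otimes\iota^*O_1(a)$ for $a\in H^2(S)$. Hence $\Lambda_M$ corresponds to $\frac1m\Lambda_S\otimes1+1\otimes\Lambda$. Restricting to $\{0\}\times X$ gives
\[
\iota^*\xi_M=\xi\iota^*,\qquad\iota^*\Lambda_M\gamma=\Lambda\iota^*\gamma+\tfrac1m\gamma_\sigma,
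\]
where $\sigma\otimes\gamma_\sigma$ is the component of $\mu^*\gamma$ in $H^{2,0}(S)\otimes R$. By \eqref{eq coproduct} we have $O_k(\sigma)_\sigma=\iota^*O_k(1)$, so \eqref{eq restricted} follows from \eqref{eq Osigma}. The last claim follows from \eqref{eq coproduct} for $O_2(\sigma)$, because $\mu^*$ is multiplicative.
\end{proof}

\subsection{Proof of the main results}\label{sec proofs}

\begin{thm}\label{thm unique}
Two formal planes of $R$ with the same non-zero line class $\ell$ are equal.
\end{thm}
\begin{proof}
The group $\Spin(V)$ is transitive on the non-zero vectors of a given square, so we may assume that $\ell\in\iota^*O_1(H^{1,1}(S))$. Choose $\omega\in H^{1,1}(S)$ with $(\iota^*O_1(\omega),\ell)=1$. Let $\rho$ be a formal plane with line class $\ell$. For $\gamma\in H^*(M)$ we write $\val\gamma$ instead of $\val{\iota^*\gamma}$.

We claim that $\rho\circ\iota^*\circ D=0$. The exceptional divisor is orthogonal to $\ell$. Together with Lemma \ref{lemma key}(i), this shows that $\rho$ kills $\iota^*O_2(a)$ for all $a\in H^{*,0}(S)$. Put $\eta=\iota^*O_2(\sigma)\in R^{3,1}$. By Lemma \ref{lemma kummer} and the definition of $D$, it suffices to show that $\rho(\Lambda(\eta x))=0$ for all $x\in R^{p,q}$.

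For $p\neq q$ this is Lemma \ref{lemma key}(i). Let $p=q$. By \eqref{eq restricted} we have $\val{\Lambda\eta}=0$, so Lemma \ref{lemma key}(ii) with $k=1$ gives $\val{\xi\eta}=0$. Hence $\xi(\eta x)=(\xi\eta)x+\eta\,\xi x$ lies in $\ker\rho$. Applying Lemma \ref{lemma key}(ii) to $\eta x$ proves the claim.

Next we show that $\val z$ is determined by $\ell$. By the claim and Lemma \ref{lemma formulas}(c),(d),
\[
\val{O_3(1)}=-(m+4\chi)\val z-\val\kappa,\qquad 3\val{O_3(\omega)}=\val z\quad\text{if }n\geq3.
\]
Lemma \ref{lemma key}(ii) for $\iota^*O_3(\sigma)\in R^{4,2}$ gives, in view of \eqref{eq restricted},
\[
\bigl(\tfrac13-\epsilon\bigr)\val{O_3(1)}=(n-2)\val{O_3(\omega)}.
\]
For all $n\geq2$ we conclude that
\[
\bigl((1-3\epsilon)(m+4\chi)+n-2\bigr)\val z=-(1-3\epsilon)\val\kappa.
\]
The number $\val\kappa$ only depends on $\ell$. The coefficient of $\val z$ is $2n+6$ for a $K3$ surface and $2n-4$ for an abelian surface. So $\val z$ is determined by $\ell$, except possibly for the Kummer fourfold. In that case $H^4(X)$ is the sum of $\Sym^2V$ and of the $80$ non-trivial characters of $\Gamma$, see \cite{HT13}. Thus $R^4=\Sym^2V$, and $\val z$ is again determined by $\ell$.

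Let $\rho'$ be a second formal plane with line class $\ell$. The subalgebra of $H^*(M)$ on which $\rho\iota^*$ and $\rho'\iota^*$ agree contains $H^2(M)$, the class $z$, the $H^{p,q}(M)$ with $p\neq q$, and the image of $D$. By Lemma \ref{lemma generation} it is all of $H^*(M)$. Hence $\rho=\rho'$.
\end{proof}

\begin{thm}\label{thm nondegenerate}
If $X$ is of $K3^{[n]}$-type, every formal plane of $H^*(X)$ has non-zero line class.
\end{thm}
\begin{proof}
Let $X=M$, and suppose that $\rho$ is a formal plane with $\ell=0$. Its class $u$ is fixed by $G$, by Lemma \ref{lemma invariance}. So the annihilator $I\subset H^*(X)$ of $u$ is an ideal stable under $\so(V)$. A class $x\in H^{2k}(X)$ lies in $I$ if and only if $\val{x\gamma}=0$ for all $\gamma\in H^{2n-2k}(X)$. The ideal $I$ contains $\ker\rho$, in particular $V$, and it does not contain $H^{2n}(X)$.

The graded pieces of $H^*(X)/I$ have dimension at most one, so $\so(V)$ acts trivially on them. Hence $H^{p,q}(X)\subset I$ for $p\neq q$, and in particular $O_j(\sigma)\in I$. Since $\Lambda u=0$, the form $\val{\ }$ vanishes on $\Lambda H^{2n+2}(X)$. We obtain
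\begin{equation}\label{eq constraint}
\val{D_j\gamma}+\tfrac1j\val{O_j(1)\gamma}=0\qquad\text{for all }\gamma\in H^{2(n-j+1)}(X).
\end{equation}
Apply this to $x\gamma'$ with $x\in I$. As $D_j$ is a derivation, we get $\val{(D_jx)\gamma'}=0$, so $D_jI\subset I$. Since $O_2(1)\in I$, formula \eqref{eq constraint} also shows that $\val{D\gamma}=0$ for $\gamma\in H^{2n-2}(X)$.

In what follows, congruences are modulo $I$. Lemma \ref{lemma formulas}(c) gives the first of the relations
\begin{equation}\label{eq O3O4}
O_3(1)\equiv-(n+8)z,\qquad O_4(1)\equiv-4(n+15)y.
\end{equation}
The second follows by applying $D$ to the first and using $Dz=-3y$ and Lemma \ref{lemma formulas}(e).

If $z\in I$, then Lemma \ref{lemma generation} gives $H^*(X)=\C+I$, which is absurd. Hence $\val z\neq0$.

Suppose that $n$ is odd. From $\val{Dz^{(n-1)/2}}=0$ we get $\val y\val z^{(n-3)/2}=0$, so $y\in I$. Then $\C[z]+I$ is stable under $D$, and it equals $H^*(X)$ by Lemma \ref{lemma generation}. As $n$ is odd, this forces $H^{2n}(X)\subset I$, a contradiction.

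So $n=2s$ is even. Formula \eqref{eq constraint} for $j=3$ and $\gamma=z^{s-1}$ reads
\[
4(s-1)\val{x_3z^{s-2}}+\tfrac{n+8}3\val z^s=0,
\]
where the first term is absent if $s=1$. It follows that $n\geq4$ and that
\[
x_3\equiv\nu z^2,\qquad\nu=-\frac{n+8}{6(n-2)}.
\]
By Lemma \ref{lemma formulas}(b) we have $Dy\equiv(\frac12-3\nu)z^2$. This class is not in $I$, because $\nu<0$ and $\val{z^s}\neq0$. So $y\notin I$. In particular $\val y\neq0$, and $n\neq4$ because $V\subset I$. Thus $i=s-3\geq0$.

Applying $D$ to $x_3\equiv\nu z^2$ and using Lemma \ref{lemma formulas}(b), we find
\[
x_4\equiv\bigl(\tfrac12+\tfrac95\nu\bigr)yz.
\]
Finally we evaluate \eqref{eq constraint} for $j=4$ and $\gamma=yz^i$. We have $D_4y=Dx_4$ and $D_4z=-5x_4$. From $\val{D(x_4z^i)}=0$ we get $\val{z^iDx_4}=3i\val{x_4yz^{i-1}}$. Hence $\val{D_4\gamma}=-2i\val{x_4yz^{i-1}}$, which is to be read as $0$ if $i=0$. With \eqref{eq O3O4} we arrive at
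\[
\Bigl((n-6)\bigl(\tfrac12+\tfrac95\nu\bigr)+n+15\Bigr)\val y^2\val z^i=0.
\]
For $n\geq6$ we have $\nu\geq-7/12$, hence $\frac12+\frac95\nu>-1$, and the first factor is at least $21$. This is a contradiction.
\end{proof}

Theorem \ref{thm main} is the combination of Proposition \ref{prop existence} with Theorems \ref{thm unique} and \ref{thm nondegenerate}. We turn to its corollaries.

\begin{proof}[Proof of Corollary \ref{cor planes}]
Restriction to $P$ is a formal plane of $R$. Its line class $\ell$ is non-zero since $X$ is K\"ahler, and its class is the average of $[P]$ over $\Gamma$. By Theorem \ref{thm main}, this average is \eqref{eq class}. We have to see that $t=1$.

Let $c\in H^{4k}(X)$ be a polynomial in the Chern classes. By \eqref{eq rho}, the function $\ell\mapsto\rho_\ell(c)$ is regular on $V\setminus\{0\}$. It is $\Spin(V)$-invariant and homogeneous of degree $2k$. Therefore
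\begin{equation}\label{eq chern}
\rho_\ell(c)=C\,q(\ell)^kh^{2k},
\end{equation}
where $C$ only depends on $c$ and on the deformation type. The normal bundle of $P$ is $\Omega_P$, so $c_2(X)|_P=-(n+1)h^2$. By \eqref{eq chern}, the number $q(\ell)$ is thus the same for all planes in manifolds of the given type. By \cite{Bak17,Nan23}, or by Example \ref{ex planes} below, it equals $-2r_X$. So $t=1$.

Finally, the planes with line class $\ell$ are rigid and have the same volume, so there are finitely many. They are permuted by $\Gamma$, which gives the first equality in (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor objects}]
By Proposition \ref{prop objects} and Theorem \ref{thm main}, the obstruction map is non-zero and $w^{-1}v(E)=\Phi(\ell)$ for some $\ell\neq0$. So $v(E)=\Phi(\tv)$ with $\tv=w\ell$. The Mukai square of $\Phi(\tv)$ is a $G$-invariant polynomial of degree $2n$ in $\tv$. At $\alpha+r_X\beta$ it takes the value $\chi(\sO_X)=n+1$. Hence
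\[
n+1=\chi(E,E)=(n+1)\Bigl(-\frac{q(\tv)}{2r_X}\Bigr)^n.
\]
Choose $\zeta$ with $\zeta^2=-q(\tv)/2r_X$, so that $\zeta^n=\pm1$. Then $\tv/\zeta=g(\alpha+r_X\beta)$ for some $g\in G$, and $v(E)=\zeta^ng\sqrt{\td_X}$.

If $r\neq0$, then the coefficient of $\alpha$ in $\tv$ is non-zero, and \eqref{eq Phi} gives \eqref{eq rank} for some $t\in\C$. The component of degree $4$ shows that $t\in\Q$ and that
\[
c_1(E)^2-2r\ch_2(E)=\frac{r^2(1-t)}{12}\,c_2(X).
\]
Computing the Mukai square from \eqref{eq rank} gives $\chi(E,E)=r^2t^n(n+1)$, so $t^nr^2=1$.
\end{proof}

\section{Examples and final remarks}\label{sec examples}

\begin{Ex}\label{ex planes}
Let $2\delta$ be the class of the exceptional divisor. If $C$ is a smooth rational curve on a $K3$ surface $S$, a line in $C^{(n)}\subset S^{[n]}$ is a pencil of degree $n$ on $C$. By the Hurwitz formula $(\ell,\delta)=n-1$. As $q(\delta)=-2(n-1)$, we get $q(\ell)=C^2-(n-1)/2=-(n+3)/2$. If $C$ is an elliptic curve through the origin of an abelian surface, the linear system $|(n+1)\cdot0|$ on $C$ is a plane in the generalized Kummer variety. Here $(\ell,\delta)=n+1$ and $q(\delta)=-2(n+1)$, so $q(\ell)=-(n+1)/2$.

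With these two well-known examples, \eqref{eq chern} recovers the values of $q(\ell)$ found by Bakker and Nanni for arbitrary planes, without the use of stability conditions.
\end{Ex}

\begin{Ex}\label{ex ci}
Let $X$ be of $K3^{[n]}$-type and let $L\subset X$ be a Lagrangian submanifold with $b_{2k}(L)=1$ for $0\leq k\leq n$. Restriction to $L$ is a formal plane, with $h$ a K\"ahler class of $L$. We have $\ch_{2k}(T_X)|_L=2\ch_{2k}(T_L)$. Comparing with $\P^n$ by means of \eqref{eq chern}, we find a number $t$ such that
\[
\ch_{2k}(T_L)=(n+1)\,t^k\,\frac{h^{2k}}{(2k)!}\qquad(k\geq1).
\]
If $n\geq4$ and $L$ is a complete intersection of degrees $d_i\geq2$ with hyperplane class $h$, this gives
\[
\sum(d_i^2-1)=(n+1)(1-t),\qquad\sum(d_i^4-1)=(n+1)(1-t^2).
\]
Unless the sums are empty, the first equation gives $t<1$ and the quotient of the two gives $1+t\geq5$. So for odd $n\geq5$, the only smooth complete intersection which is Lagrangian in a manifold of $K3^{[n]}$-type is $\P^n$.

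The hypothesis $b_2(L)=1$ alone would not suffice. A cubic fourfold without planes is Lagrangian in a manifold of $K3^{[4]}$-type \cite{LLSvS17,AL17}, and it violates the two equations. Its class is therefore not a multiple of $\Phi(\ell)$, although it is annihilated by a hyperplane $\ell^\perp$.
\end{Ex}

\begin{remark}
For Kummer type the passage to $\Gamma$-invariants is needed in every dimension, since $[P]$ has Mukai square $n+1$ and $\Phi(\ell)$ has Mukai square $1/(n+1)$. There is also a version of Corollary \ref{cor objects}. Let $E$ be a $\P^n$-object on a projective manifold of Kummer type, and assume that $v(E)$ is not fixed by $G$. By Lemma \ref{lemma invariance}, Proposition \ref{prop objects} and Theorem \ref{thm main}, the average of $v(E)$ over $\Gamma$ equals $\Phi(\tv)$ for some $\tv\neq0$. If $r\neq0$, this average has the form \eqref{eq rank} for some $t\in\Q$.
\end{remark}

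\begin{remark}
For odd $n$, Corollary \ref{cor objects} says that a $\P^n$-object of non-zero rank has rank $r_0^n$ and discriminant $\frac{r_0^{2n-2}(r_0^2-1)}{12}c_2(X)$ for some integer $r_0$. These are the invariants of the rigid bundles constructed by O'Grady \cite{OG22}. For even $n$ the corollary gives $t=\pm1/s$ and $|r|=s^{n/2}$ with $s$ a positive integer. We do not know whether $t$ can be negative, or whether $s$ can fail to be a square.
\end{remark}

\end{document}
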